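\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Div}{Div}

\begin{document}

\title[Dense embeddings of Pr\"ufer domains]{Infinite linear forms and dense embeddings of completely integrally closed Pr\"ufer domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification.} Primary 13F05, 13A15; Secondary 13F25, 06F15.}

\begin{abstract}
Heubo-Kwegna, Olberding and Reinhart proved that a Pr\"ufer domain $R$ is completely integrally closed exactly when it is dense in a pseudo-Dedekind B\'ezout domain $S$, and that one can arrange $\Inv(S)\cong\Div(R)$. Their ring $S$ comes from an extension theorem for valuations with values in lattice-ordered groups. We give a short direct proof in which $S$ is an explicit Kronecker function ring, formed from power series of bounded degree instead of polynomials. Every ideal of $R$ is then the content of a linear form, and the theorem follows from the classical lemma of Gauss.

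\medskip

\noindent Key words: Pr\"ufer domain, B\'ezout domain, divisorial ideal, Kronecker function ring, $\ell$-group.
\end{abstract}

\maketitle

\section{Introduction}

By a ring we mean a commutative ring with identity. Let $R$ be a domain and $F$ its quotient field. Then $R$ is {\it completely integrally closed} if it contains every $x\in F$ whose powers have a common denominator in $R$. It is a {\it Pr\"ufer domain} if its nonzero finitely generated ideals are invertible, or equivalently if its localizations at maximal ideals are valuation domains. It is a {\it B\'ezout domain} if its finitely generated ideals are principal, and it is {\it pseudo-Dedekind} \cite{AK} if its nonzero divisorial ideals are invertible. Dedekind domains and the ring of entire functions are familiar examples of completely integrally closed Pr\"ufer domains. To each domain in this class are attached two lattice-ordered groups ($\ell$-groups), $\Inv(R)\subseteq\Div(R)$, consisting of the invertible and of the nonzero divisorial fractional ideals.

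The main theorem of Heubo-Kwegna, Olberding and Reinhart on this class of rings \cite[Theorem 3.7]{HOR} realizes the inclusion $\Inv(R)\subseteq\Div(R)$ by a ring extension. It says that the completely integrally closed Pr\"ufer domains are the Pr\"ufer domains $R$ that are dense in some pseudo-Dedekind B\'ezout domain $S$, and that $S$ may be taken with $\Inv(S)\cong\Div(R)$. We prove this statement in full in Theorem~\ref{main}.

The proof in \cite{HOR}, which is the only earlier one known to us, goes through the theory of $\ell$-groups. It identifies $\Div(R)$ with the completion of $\Inv(R)$, translates density of rings into density of $\ell$-groups, and replaces $R$ by its Nagata function ring. It then obtains $S$ from the extension theorem of Rump and Yang for B\'ezout valuations \cite[Corollary 3]{RY}. That theorem treats an arbitrary embedding of $\ell$-groups. In the case at hand, however, the elements to be realized are ideals, and an ideal can simply be used as a list of coefficients. We attach to each ideal $I$ the linear form $\sum_{a\in I}aT_a$, work in the ring $A$ of power series of bounded degree in the $T_a$, and put
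$$S=\{f/g: f,g\in A,\ g\ne0,\ c(f)\subseteq c(g)_v\}.$$
Here $c$ denotes content and $v$ divisorial closure. Because degrees are bounded, setting all but finitely many variables equal to zero turns an element of $A$ into a polynomial, and so Gauss's lemma for $A$ follows at once from the polynomial case. No extension theorem, Nagata ring or completion theory is needed. The only results quoted in the proof are the textbook facts in Section~2.

Several ingredients are borrowed. The shape of the definition of $S$, and the use of $f+T^ng$ to obtain the B\'ezout property, come from the function rings of Kronecker and Krull; see \cite[Section 32]{Gil} and \cite{FL}. The closest construction we know is that of Chang \cite{Cha}, who forms Kronecker function rings from power series in one variable and obtains completely integrally closed B\'ezout domains. The contents there are countably generated, whereas we need every divisorial ideal to be a content. Another infinite version of Kronecker's construction, using ultrapowers, is due to Loper and Spirito \cite{LS}. Content formulas for power series of unbounded degree, which are more delicate than the one used here, are studied in \cite{AK2,GTV,PKT}. The ring $A$ is the well-known graded inverse limit of polynomial rings; see for instance \cite[Section 5]{ESS}. Finally, the invertible ideal used in Claim~4 below is the one used in the proof of \cite[Proposition 3.1]{HOR}. Our contribution is the observation that Kronecker's construction, applied to $A$, proves the theorem.

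Section~2 fixes notation. In Section~3 we establish three properties of the content on $A$, and in Section~4 we deduce the theorem. The fact that $\Div(R)$ is the completion of $\Inv(R)$ is recovered in Corollary~\ref{completion}.

\section{Preliminaries and Notation}

Throughout, $R$ is a domain and $F$ is its quotient field.

\smallskip

{\bf (2.1)} {\it Divisorial ideals.} For a nonzero fractional ideal $I$, put $I^{-1}=\{x\in F:xI\subseteq R\}$ and $I_v=(I^{-1})^{-1}$. We call $I$ {\it divisorial} if $I=I_v$; invertible fractional ideals have this property. The ideal $I_v$ is the intersection of the principal fractional ideals containing $I$. In particular, a nonzero intersection of a nonempty family of divisorial fractional ideals is divisorial. We have $(xI)_v=xI_v$ for $0\ne x\in F$, and $(IJ)_v=(I_vJ_v)_v$ \cite[Sections 32 and 34]{Gil}. If $R$ is completely integrally closed, then $\Div(R)$ is a group under $I\star J=(IJ)_v$, with identity $R$ \cite[Theorem 34.3]{Gil}. Multiplication by a fixed element of this group preserves inclusions, and hence also reflects them.

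\smallskip

{\bf (2.2)} {\it The lattice order.} We order $\Inv(R)$ and $\Div(R)$ by reverse inclusion. In $\Div(R)$ the meet of $I$ and $J$ is $(I+J)_v$ and their join is $I\cap J$. If $R$ is a Pr\"ufer domain, then $\Inv(R)$ is a sublattice, since $I+J$ and $I\cap J=(I^{-1}+J^{-1})^{-1}$ are invertible whenever $I$ and $J$ are. Meets and joins are determined by the order, so a group isomorphism that preserves and reflects the order is an isomorphism of $\ell$-groups.

\smallskip

{\bf (2.3)} {\it Flatness.} Torsion-free modules over a Pr\"ufer domain are flat \cite[Theorem 9.10, p.~233]{FS}. A flat ring extension $R\subseteq S$ is faithfully flat if and only if $IS\ne S$ for all proper ideals $I$ of $R$. In that case $IS\cap R=I$ for all ideals $I$ of $R$ \cite[Theorems 7.2 and 7.5]{Mat}.

\section{Power series of bounded degree}

The content of a polynomial is finitely generated. We enlarge the polynomial ring so that every ideal becomes a content.

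\begin{defi}
Take an indeterminate $T_a$ for each $a\in R$, and write $T=T_0$. A {\it monomial} is a finite product of these indeterminates. Let $A$ be the set of formal sums $f=\sum_m f_m\,m$, possibly infinite, in which $f_m\in R$ and the monomials $m$ with $f_m\ne0$ have bounded total degree. The {\it content} $c(f)$ is the ideal of $R$ generated by the coefficients $f_m$.
\end{defi}

A monomial has only finitely many monomial divisors, so the usual addition and multiplication of power series make $A$ a ring containing $R$.

\begin{lem}\label{content}
Let $R$ be a Pr\"ufer domain, and let $f,g\in A$.
\begin{itemize}
\item[(1)] Each ideal of $R$ is the content of an element of $A$.
\item[(2)] $c(f+T^ng)=c(f)+c(g)$ for all sufficiently large $n$.
\item[(3)] $c(fg)=c(f)c(g)$. In particular, $A$ is a domain.
\end{itemize}
\end{lem}

\begin{proof}
(1) The ideal $I$ is the content of $\sum_{a\in I}aT_a$.

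(2) If $n$ exceeds the degrees of all terms of $f$, then no monomial occurs in both $f$ and $T^ng$.

(3) For nonzero polynomials this is Gauss's lemma, and we recall the argument. Let $V=R_M$, with $M$ a maximal ideal. Since $V$ is a valuation domain, we can write $f=af_1$ and $g=bg_1$, where $a,b\in V$ and each of $f_1,g_1$ is a polynomial over $V$ with a unit coefficient. A polynomial ring over the field $V/MV$ is a domain, so $f_1g_1$ also has a unit coefficient. Thus $c(fg)V=abV=c(f)c(g)V$. As $M$ is arbitrary, $c(fg)=c(f)c(g)$.

Now let $f,g\in A$ be arbitrary. Clearly $c(fg)\subseteq c(f)c(g)$. Given monomials $m$ and $m'$, let $h\mapsto\overline h$ be the ring endomorphism of $A$ that sets to zero every indeterminate not occurring in $mm'$. This map only deletes terms, so $c(\overline h)\subseteq c(h)$. Each $\overline h$ is a polynomial, because it has bounded degree and involves finitely many indeterminates. Therefore
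$$f_m\,g_{m'}\in c(\overline f)\,c(\overline g)=c(\overline{fg})\subseteq c(fg).$$
The products $f_m\,g_{m'}$ generate $c(f)c(g)$, and (3) follows.
\end{proof}

\begin{rem}
A familiar example shows that (3) fails without the bound on degrees. Let $R$ be a valuation domain with a nonunit $s$ and an element $0\ne t\in\bigcap_n s^nR$. For $f=s-T$ and $g=\sum_{n\geq0}ts^{-n}T^n$ we have $fg=st$, so $t$ lies in $c(f)c(g)$ but not in $c(fg)$.
\end{rem}

\section{Completely integrally closed Pr\"ufer domains}

We use the notion of density introduced in \cite{HOR}.

\begin{defi}
Let $R\subseteq S$ be Pr\"ufer domains. Then $R$ is {\it dense} in $S$ if $S$ is faithfully flat over $R$ and every proper finitely generated ideal of $S$ lies in $IS$ for some proper finitely generated ideal $I$ of $R$.
\end{defi}

\begin{thm}\label{main}
The following are equivalent for a Pr\"ufer domain $R$.
\begin{itemize}
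\item[(1)] $R$ is completely integrally closed.
\item[(2)] $R$ is dense in some pseudo-Dedekind B\'ezout domain $S$.
\end{itemize}
When these hold, one can choose $S$ so that there is an isomorphism of $\ell$-groups $\psi:\Inv(S)\to\Div(R)$ with $\psi(IS)=I$ for all $I\in\Inv(R)$.
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2) Let $L$ be the quotient field of $A$. By Lemma~\ref{content}(3) and (2.1), the map $f\mapsto c(f)_v$ from $A\setminus\{0\}$ to the group $\Div(R)$ is multiplicative. Hence it extends to a group homomorphism
$$\nu:L^\times\to\Div(R).$$
Put $\nu(0)=0$, so that $\nu(a)=aR$ for all $a\in F$. The homomorphism $\nu$ is onto. Indeed, given $D\in\Div(R)$, choose $0\ne r\in R$ with $rD\subseteq R$. By Lemma~\ref{content}(1) there is $f\in A$ with $c(f)=rD$, and then $\nu(f/r)=D$.

Let $S=\{x\in L:\nu(x)\subseteq R\}$. For $x,y\in L^\times$ we have $\nu(x)=\nu(x/y)\star\nu(y)$. It follows that for all $x\in L$ and $y\in L^\times$,
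\begin{equation}\tag{$*$}
x\in yS\quad\Longleftrightarrow\quad\nu(x)\subseteq\nu(y).
\end{equation}
In particular, for $f,g\in A$ with $g\neq0$, we have $f/g\in S$ if and only if $c(f)\subseteq c(g)_v$.

\smallskip

{\textsc{Claim 1:}} $S$ is a B\'ezout domain with quotient field $L$.

\smallskip

The set $S$ contains $A$ and is closed under multiplication. Write two nonzero elements of $S$ over a common denominator as $x=f/k$ and $y=g/k$. Then $c(f+g)\subseteq c(f)+c(g)\subseteq c(k)_v$, so $x+y\in S$. Thus $S$ is a ring between $A$ and $L$. By Lemma~\ref{content}(2), there is $n$ such that the content of $h=f+T^ng$ contains both $c(f)$ and $c(g)$. Then $h\neq0$ and $f/h,\,g/h\in S$. Hence $h/k=x+T^ny$ divides $x$ and $y$ in $S$. It also belongs to $xS+yS$, so it generates this ideal.

\smallskip

By Claim 1, $\Inv(S)=\{xS:x\in L^\times\}$. By $(*)$, the map
$$\psi:\Inv(S)\to\Div(R),\qquad \psi(xS)=\nu(x),$$
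is well defined and both preserves and reflects inclusion. It is a surjective homomorphism because $\nu$ is. So $\psi$ is an isomorphism of $\ell$-groups.

\smallskip

{\textsc{Claim 2:}} $S$ is pseudo-Dedekind.

\smallskip

A nonzero divisorial ideal of $S$ has the form $J=\bigcap_i x_iS$ with $x_i\in L^\times$. Put $D=\bigcap_i\nu(x_i)$. By $(*)$, $J=\{x\in L:\nu(x)\subseteq D\}$. Since $J\ne0$, we have $D\ne0$, and so $D\in\Div(R)$. Choose $y\in L^\times$ with $\nu(y)=D$. Then $J=yS$ by $(*)$.

\smallskip

{\textsc{Claim 3:}} $\psi(IS)=I$ for all $I\in\Inv(R)$.

\smallskip

If $a\in I$, then $a\in IS$, so $aR=\nu(a)\subseteq\psi(IS)$ by $(*)$. Thus $I\subseteq\psi(IS)$. The same holds for $I^{-1}$, and therefore
$$I^{-1}\psi(IS)\subseteq\psi(I^{-1}S)\star\psi(IS)=\psi(S)=R.$$
Multiplying by $I$ gives $\psi(IS)\subseteq I$.

\smallskip

{\textsc{Claim 4:}} $R$ is dense in $S$.

\smallskip

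If $I$ is an ideal of $R$ with $IS=S$, then $I_0S=S$ for some nonzero finitely generated ideal $I_0\subseteq I$, and Claim 3 gives $I_0=\psi(S)=R$. Hence $S$ is faithfully flat over $R$ by (2.3).

Let $J$ be a proper finitely generated ideal of $S$. If $J=0$, the zero ideal of $R$ meets the requirement. Otherwise $D=\psi(J)$ is a proper divisorial ideal of $R$, so there is $q\in D^{-1}\setminus R$. The fractional ideal $R+qR$ is invertible, and $R\subsetneq R+qR\subseteq D^{-1}$. Its inverse $I$ is therefore an invertible, hence finitely generated, ideal with $D\subseteq I\subsetneq R$. By Claim 3, $\psi(J)\subseteq\psi(IS)$, and so $J\subseteq IS$. This proves (2) and the last assertion of the theorem.

\smallskip

(2) $\Rightarrow$ (1) Let $a,b,r$ be nonzero elements of $R$, put $x=a/b$, and suppose that $rx^n\in R$ for all $n\geq0$. The elements $rx^n$ generate a nonzero ideal $B$ of $S$ with $xB\subseteq B$. Taking divisorial closures over $S$, we get $xB_v\subseteq B_v$. Since $B_v$ is invertible, $x\in S$. By (2.3), $a\in bS\cap R=bR$, and so $x\in R$.
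\end{proof}

The ring $S$ is dense in itself, so the implication (2) $\Rightarrow$ (1) shows that $S$ too is completely integrally closed.

The proof also yields the description of $\Div(R)$ given in \cite[Proposition 3.1]{HOR}, by essentially the argument used there. An $\ell$-group is {\it complete} if each nonempty subset that is bounded above has a supremum. A complete $\ell$-group $H$ is the {\it completion} of an $\ell$-subgroup $G$ precisely when for each $0<h\in H$ there are $g_1,g_2\in G$ with $0<g_1\leq h\leq g_2$ \cite[Theorem 2.4]{CA}.

\begin{cor}\label{completion}
For a completely integrally closed Pr\"ufer domain $R$, the completion of $\Inv(R)$ is $\Div(R)$.
\end{cor}

\begin{proof}
A nonempty subset of $\Div(R)$ that is bounded above has nonzero intersection, and by (2.1) this intersection is its supremum. Let $D\in\Div(R)$ with $D\subsetneq R$, and pick $0\ne d\in D$. With $I$ as in the proof of Claim 4, the invertible ideals $dR$ and $I$ satisfy $dR\subseteq D\subseteq I\subsetneq R$.
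\end{proof}

\end{document}
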